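\documentclass[10pt]{article}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\vI}{\mathbf{I}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\shrink}{shrink}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
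\DeclareMathOperator{\Range}{Range}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of Global Linear Convergence\\ for the Linearized Bregman Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Lai and Yin that the linearized Bregman algorithm for $\min\{\|\vx\|_1+\frac{1}{2\alpha}\|\vx\|_2^2:\vA\vx=\vb\}$ converges linearly from every starting point, at an explicit rate. We keep their hypotheses and obtain their restricted strong convexity constant exactly. The proof rests on one observation: a residual of the dual optimality conditions agrees in sign with a vector in the range of $\vA^\top$, and $\vA$ is bounded below on such vectors. No analysis of the projection onto the dual solution set is needed. The same observation bounds the primal error by $\|\vA\vx-\vb\|_2$ times a constant that depends only on $\vA$.
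\end{abstract}

\section{Introduction}
Sparse solutions of a linear system $\vA\vx=\vb$, with $\vA\in\RR^{m\times n}$, are often computed from the augmented $\ell_1$ model
\begin{equation}\label{P}
\min_{\vx}\Big\{\|\vx\|_1+\frac{1}{2\alpha}\|\vx\|_2^2:\ \vA\vx=\vb\Big\},\qquad \alpha>0.
\end{equation}
The linearized Bregman algorithm (LBreg) \cite{YOGD,Yin} solves this model by the iteration
\begin{equation}\label{lbreg}
\vx^{(k+1)}=\alpha\shrink(\vA^\top\vy^{(k)}),\qquad
\vy^{(k+1)}=\vy^{(k)}+h\,(\vb-\vA\vx^{(k+1)}),
\end{equation}
where $h>0$ and $\shrink(s)=\sign(s)\max\{|s|-1,0\}$ acts on each entry. This is gradient descent on a dual objective that need not be strongly convex and may have many minimizers. Lai and Yin \cite[Theorem 14]{LY} proved that it nevertheless converges at an explicit global linear rate, whenever $\vb\ne\vzero$ and the system is consistent. That theorem is our subject. The recovery guarantees in \cite{LY} are independent of it and are not treated here.

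We first review the known proofs. The difficulty lies in the \emph{restricted strong convexity} of the dual objective, with an explicit constant $\nu$. The proof in \cite[Lemmas 4--7]{LY} writes out the KKT system for the projection onto the dual solution set, sorts the columns off the support into five classes, and bounds a cone-constrained eigenvalue problem by induction on its active constraints. Zhang and Yin \cite{ZY} start from the property and improve the rate that follows from it. Sch\"opfer \cite{Sch} and H.~Zhang \cite{HZ} establish such properties for larger classes of dual objectives by variational analysis, and \cite{SLTW} derives a global error bound from calmness and linear regularity. As far as we know, these general arguments do not produce $\nu$. The explicit constant of Sch\"opfer and Lorenz \cite{SL} is deduced from \cite{LY}.

This paper obtains $\nu$ from a sign pattern. Let $\vy^*$ be a dual solution. Since $\shrink$ is monotone, the residual of the optimality conditions at $\vy$ agrees in sign with $\vA^\top(\vy-\vy^*)$. This forces the norm of the residual to have a large gradient wherever it is nonzero, and so a point with a small residual is close to a solution. The argument uses no KKT system for the projection, no active sets, and no induction. It does not invoke Farkas' lemma, Carath\'eodory's theorem, or any error bound theorem. Its only tools are the existence of minimizers and the fact that a critical point of a Rayleigh quotient is an eigenvector.

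Every step is proved below, but the ingredients have earlier sources, and our contribution is to combine them into this proof. Lemma \ref{lm:sol} is from \cite{Yin,LY}, and the lower bound in Lemma \ref{lm:slope} is \cite[Lemma 6]{LY}. Lemma \ref{lm:sign} is a form of the bound on scaled pseudoinverses of Stewart \cite{St} and O'Leary \cite{OL}, and its proof is in the spirit of their sign-pattern arguments. Inequality \eqref{hoff} is an instance of Hoffman's error bound \cite{Ho}, whose constant was related to scaled pseudoinverses by S.~Zhang \cite{SZ}; see also \cite{PVZ}. The passage from a gradient bound to a distance bound is the finite-dimensional form of a standard use of Ekeland's principle \cite{Io,AC}. The final contraction estimate follows \cite{ZY} and \cite[Section 3]{HZ}.

\subsection{Organization}
Section \ref{sc:model} describes the dual problem and its solutions. Section \ref{sc:glc} proves restricted strong convexity and the convergence theorem, and closes with two further bounds that come from the same argument.

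\section{The augmented $\ell_1$ model and its dual}\label{sc:model}
Throughout, $\vA=[\va_1~\cdots~\va_n]$ and $\vb$ are nonzero, and $\vA\vx=\vb$ is consistent. We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix. Problem \eqref{P} has a unique solution $\vx^*$, whose support $\cS:=\supp(\vx^*)$ is nonempty. The dual objective is the convex function
\[
f(\vy):=-\vb^\top\vy+\frac{\alpha}{2}\|\shrink(\vA^\top\vy)\|^2,
\qquad\text{with}\quad
\nabla f(\vy)=\alpha\vA\shrink(\vA^\top\vy)-\vb.
\]
Thus \eqref{lbreg} reads $\vy^{(k+1)}=\vy^{(k)}-h\nabla f(\vy^{(k)})$. Let $\cY^*$ be the set of minimizers of $f$, which is closed, and let $f^*:=\inf f$.

\begin{lemma}[Dual solutions]\label{lm:sol}
The set $\cY^*$ is nonempty and equals $\{\vy:\alpha\shrink(\vA^\top\vy)=\vx^*\}$.
\end{lemma}
\begin{proof}
We have $f(\vy)=g(\vA^\top\vy)$ with $g(\vv)=\frac{\alpha}{2}\|\shrink(\vv)\|^2-\langle\vx^*,\vv\rangle$. Being continuous and coercive, $g$ attains its minimum over $\Range(\vA^\top)$, so $\cY^*\neq\emptyset$. Now let $\vx=\alpha\shrink(\vA^\top\vy)$, so that $\vy\in\cY^*$ if and only if $\vA\vx=\vb$. The vector $\vx$ minimizes the separable function $\|\cdot\|_1+\frac{1}{2\alpha}\|\cdot\|^2-\langle\vA^\top\vy,\cdot\rangle$, whose last term is constant on the feasible set of \eqref{P}. Hence $\vx$ is feasible if and only if $\vx=\vx^*$.
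\end{proof}

\section{Global Linear Convergence}\label{sc:glc}
The rate is expressed through the following constants, of which $\lambda_{\vA}$, $\omega$, and $\nu$ are those of \cite{LY}.

\begin{definition}
Let $\lambda_{\vA}$ be the smallest positive number that is an eigenvalue of $\vA_\cJ^\top\vA_\cJ$ (equivalently, of $\vA_\cJ\vA_\cJ^\top$) for some column submatrix $\vA_\cJ$ of $\vA$. Set
\[
\omega:=\min_{i\in\cS}\frac{|x_i^*|}{|x_i^*|+2\alpha},\qquad
\nu:=\alpha\,\omega\,\lambda_{\vA},\qquad
L:=\alpha\|\vA\|^2 .
\]
\end{definition}
Since $0<\omega<1$ and $0<\lambda_{\vA}\le\|\vA\|^2$, we have $0<\nu<L$.

\subsection{Preliminary}
We need one fact about $\vA$ and one about $\shrink$.

\begin{lemma}[Sign lemma]\label{lm:sign}
If $\vw=\vD\vA^\top\vu$ for some $\vu\in\RR^m$ and some diagonal matrix $\vD\succeq\vzero$, then $\|\vA\vw\|^2\ge\lambda_{\vA}\|\vw\|^2$.
\end{lemma}
\begin{proof}
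Assume $\vw\neq\vzero$. The closed cone
\[
\cK:=\{\vc\in\RR^n:\ \text{each $c_i$ is a nonnegative multiple of $\va_i^\top\vu$}\}
\]
contains $\vw$. Let $\vc$ minimize $\|\vA\vc\|$ among the unit vectors of $\cK$, and let $\cJ:=\supp(\vc)$. Small changes to the entries in $\cJ$ keep $\vc$ in $\cK$. So $\vc_\cJ$ is a local minimizer of the Rayleigh quotient of $\vA_\cJ^\top\vA_\cJ$, and hence an eigenvector with eigenvalue $\|\vA\vc\|^2$. This eigenvalue is positive, because $\vu^\top\vA\vc=\sum_{i\in\cJ}c_i\,\va_i^\top\vu>0$. Therefore $\|\vA\vw\|^2/\|\vw\|^2\ge\|\vA\vc\|^2\ge\lambda_{\vA}$.
\end{proof}

\begin{lemma}[Secant slopes]\label{lm:slope}
Let $s,t\in\RR$ and $\xi:=|\shrink(t)|$. Then $\shrink(s)-\shrink(t)=d\,(s-t)$ for some $d$ with $\xi/(\xi+2)\le d\le1$.
\end{lemma}
\begin{proof}
If $s=t$, or if the segment from $t$ to $s$ misses $[-1,1]$, take $d=1$. Otherwise $d$ is the fraction of the segment that lies outside $[-1,1]$. The part outside has length at least $\dist(t,[-1,1])=\xi$, and the part inside has length at most $2$.
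\end{proof}

\subsection{Restricted strong convexity and the convergence rate}
Let $\vy\in\RR^m$ and $\vy^*\in\cY^*$. Lemma \ref{lm:sol}, together with Lemma \ref{lm:slope} for $s=\va_i^\top\vy$ and $t=\va_i^\top\vy^*$, gives
\begin{equation}\label{secant}
\shrink(\vA^\top\vy)-\vx^*/\alpha=\vD\vA^\top(\vy-\vy^*)
\qquad\text{and thus}\qquad
\nabla f(\vy)=\alpha\vA\vD\vA^\top(\vy-\vy^*).
\end{equation}
Here $\vD$ is a diagonal matrix depending on $\vy$ and $\vy^*$. Its entries satisfy $0\le d_i\le1$ for all $i$, and $d_i\ge\omega$ for $i\in\cS$.

\begin{lemma}[Restricted strong convexity]\label{lm:rsc}
For all $\vy\in\RR^m$ and $\vy^*\in\cY^*$,
\begin{equation}\label{rsc}
\langle\vy-\vy^*,\nabla f(\vy)\rangle\ge\nu\dist^2(\vy,\cY^*).
\end{equation}
\end{lemma}
\begin{proof}
Fix $\vy^*$ and define the residual $\vw:\RR^m\to\RR^n$ by
\[
w_i(\vy):=\begin{cases}\va_i^\top(\vy-\vy^*),& i\in\cS,\\ \shrink(\va_i^\top\vy),& i\notin\cS.\end{cases}
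\]
The gradient of $\frac12\|\vw(\cdot)\|^2$ is $\vA\vw(\cdot)$, and every zero of $\vw$ lies in $\cY^*$ by Lemma \ref{lm:sol}. By \eqref{secant}, at every $\vy$ we have
\begin{equation}\label{wsign}
\vw(\vy)=\hat{\vD}\vA^\top(\vy-\vy^*),
\end{equation}
where $\hat{\vD}$ is $\vD$ with its diagonal entries in $\cS$ replaced by $1$. Since $\vD\succeq\omega\hat{\vD}^2$, equations \eqref{secant} and \eqref{wsign} give $\langle\vy-\vy^*,\nabla f(\vy)\rangle\ge\alpha\omega\|\vw(\vy)\|^2$. It remains to show that
\begin{equation}\label{hoff}
\|\vw(\vy)\|\ge\sqrt{\lambda_{\vA}}\,\dist(\vy,\cY^*).
\end{equation}

Take $0<\tau<\sqrt{\lambda_{\vA}}$, and let $\vz$ minimize the continuous, coercive function
\[
\phi(\vz):=\|\vw(\vz)\|+\tau\|\vz-\vy\|.
\]
Suppose $\vw(\vz)\ne\vzero$. Then the first term has gradient $\vA\vw(\vz)/\|\vw(\vz)\|$ at $\vz$, whose norm exceeds $\tau$ by \eqref{wsign} and Lemma \ref{lm:sign}. The second term is $\tau$-Lipschitz, so a short step against this gradient lowers $\phi$, a contradiction. Hence $\vw(\vz)=\vzero$, so $\vz\in\cY^*$ and
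\[
\tau\dist(\vy,\cY^*)\le\phi(\vz)\le\phi(\vy)=\|\vw(\vy)\|.
\]
Letting $\tau\uparrow\sqrt{\lambda_{\vA}}$ proves \eqref{hoff}.
\end{proof}

\begin{theorem}[Global linear convergence]\label{main}
Let $\vA$ and $\vb$ be nonzero and let $\vA\vx=\vb$ be consistent. Let $0<h<2/L$ and $q:=1-h\nu(2-hL)$. Then $0<q<1$, and for every $\vy^{(0)}\in\RR^m$ and every $k\ge0$, iteration \eqref{lbreg} satisfies
\begin{align}
\dist(\vy^{(k+1)},\cY^*)&\le q^{1/2}\dist(\vy^{(k)},\cY^*),\label{r1}\\
f(\vy^{(k)})-f^*&\le\frac{L}{2}\,q^{k}\dist^2(\vy^{(0)},\cY^*),\label{r2}\\
\|\vx^{(k+1)}-\vx^*\|&\le\alpha\|\vA\|\dist(\vy^{(k)},\cY^*).\label{r3}
\end{align}
Thus the dual iterates approach $\cY^*$ globally Q-linearly, and the objective values and primal iterates converge globally R-linearly.
\end{theorem}
\begin{proof}
From $0<h(2-hL)\le1/L$ and $0<\nu<L$ we get $0<q<1$. Let $\vy^*$ be a point of $\cY^*$ nearest to $\vy^{(k)}$, and let $\vu:=\vy^{(k)}-\vy^*$. By \eqref{secant}, $\nabla f(\vy^{(k)})=\vM\vu$, where $\vM:=\alpha\vA\vD\vA^\top$ satisfies $\vzero\preceq\vM\preceq L\vI$ and hence $\vM^2\preceq L\vM$. By Lemma \ref{lm:rsc}, $\vu^\top\vM\vu\ge\nu\|\vu\|^2$. Therefore
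\[
\dist^2(\vy^{(k+1)},\cY^*)\le\|\vu-h\vM\vu\|^2\le\|\vu\|^2-h(2-hL)\,\vu^\top\vM\vu\le q\|\vu\|^2,
\]
which is \eqref{r1}. Next, \eqref{secant} gives $\langle\vu,\nabla f(\vy^*+t\vu)\rangle\le Lt\|\vu\|^2$ for $t\in[0,1]$. Integrating in $t$ yields $f(\vy^{(k)})-f^*\le\frac{L}{2}\|\vu\|^2$, and \eqref{r2} follows from \eqref{r1}. Finally, \eqref{secant} says that $\vx^{(k+1)}-\vx^*=\alpha\vD\vA^\top\vu$, which gives \eqref{r3}.
\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 14]{LY} in full. That theorem assumes $0<h<2\nu/(\alpha^2\|\vA\|^4)=2\nu/L^2$ and has the factor $1-2h\nu+h^2L^2$ in place of $q$. Since $\nu<L$,
\[
2\nu/L^2<2/L\qquad\text{and}\qquad q=1-2h\nu+h^2L\nu<1-2h\nu+h^2L^2 .
\]
In the objective bound of \cite{LY}, $L$ stands for a Lipschitz constant of $\nabla f$. Any such constant is at least our $L$, because $\nabla^2f=\alpha\vA\vA^\top$ on the nonempty open set where $|\va_i^\top\vy|>1$ for all nonzero columns $\va_i$. The choice $h=1/L$ gives $q=1-\nu/L$, the factor of \cite{ZY}.
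\end{remark}

\subsection{Extension to residual error bounds}
The proof of Theorem \ref{main} is complete. Applied directly to \eqref{secant}, the sign lemma also bounds the primal and objective errors by the constraint violation.

\begin{corollary}\label{cor}
Let $\vy\in\RR^m$, $\vx:=\alpha\shrink(\vA^\top\vy)$, and $\mu:=\min_{i\in\cS}|x_i^*|$. Then
\[
\|\vx-\vx^*\|^2\le\frac{\|\vA\vx-\vb\|^2}{\lambda_{\vA}}
\qquad\text{and}\qquad
f(\vy)-f^*\le\Big(\frac{1}{2\alpha}+\frac{2}{\mu}\Big)\frac{\|\vA\vx-\vb\|^2}{\lambda_{\vA}}.
\]
\end{corollary}
\begin{proof}
By \eqref{secant}, Lemma \ref{lm:sign} applies to $\vx-\vx^*$, which gives the first bound. For the second, let $\vp:=\vA^\top\vy-\vx/\alpha$. Then $|p_i|\le1$ for all $i$, and $p_i=\sign(x_i)$ when $x_i\neq0$. We have $f(\vy)=\frac{1}{2\alpha}\|\vx\|^2-\langle\vx^*,\vp+\vx/\alpha\rangle$. Subtracting the same identity at a point of $\cY^*$ gives
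\[
f(\vy)-f^*=\frac{1}{2\alpha}\|\vx-\vx^*\|^2+\sum_{i\in\cS}\big(|x_i^*|-p_ix_i^*\big).
\]
The $i$th summand vanishes if $x_ix_i^*>0$. Otherwise $|x_i-x_i^*|\ge|x_i^*|\ge\mu$, and the summand is at most $2|x_i^*|\le2(x_i-x_i^*)^2/\mu$. Now apply the first bound.
\end{proof}

\begin{remark}
In our normalization, \cite{SL} has the second bound with $1/\alpha$ in place of $1/(2\alpha)$, and \cite[Section 3]{SLTW} leaves open whether that constant is best possible. Corollary \ref{cor} shows that it is not. For $m=n=1$, $\vA=1$, $\vb>0$, and $\vy=-1$, both bounds of the corollary hold with equality, and so does \eqref{rsc}.
\end{remark}

\end{document}
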